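# A Short Proof of the Complexity of Circumscription in Description Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Bonatti, Lutz, and Wolter showed that satisfiability w.r.t. circumscribed knowledge bases is $\mathrm{NExp}^{\mathrm{NP}}$-complete in the description logics from $\mathcal{ALC}$ to $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$, provided that all role names vary. We give a short proof of this theorem, including the syntactic restrictions under which the lower bound holds. The reduction uses two copies of a single concept that describes the hitting sets of a hypergraph, and it requires no analysis of the shape of minimal models. The same concept yields $\mathrm{NP}^{\mathrm{NExp}}$-completeness for a bounded number of minimized and fixed names. There, one minimized name and an empty TBox suffice for hardness, which confirms a conjecture of Bonatti et al.

## 1. Introduction

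Circumscription makes a description logic (DL) nonmonotonic by retaining only those models in which selected predicates have minimal extensions. The other predicates are either fixed during minimization or allowed to vary. A knowledge base (KB) is *concept-circumscribed* if all role names vary. The main theorem of Bonatti, Lutz, and Wolter (2009) determines the complexity of reasoning with such KBs:

> Satisfiability w.r.t. concept-circumscribed KBs is in $\mathrm{NExp}^{\mathrm{NP}}$ for $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$. It is $\mathrm{NExp}^{\mathrm{NP}}$-hard for $\mathcal{ALC}$, even without priorities and fixed predicates, and even if either the TBox is empty, or the ABox is empty and the TBox is acyclic.

Most of the work in the original proof goes into the lower bound. A reduction with 26 groups of conjuncts builds an exponentially large structure, and an analysis of minimal models shows that each address in this structure is held by exactly one leaf. One further reduction removes the fixed predicates, and another trades the ABox for a TBox.

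Our proof rests on the observation that addresses need not be unique. We read a model as a supply of labelled elements, and let a smaller model exist whenever this supply can be relabelled so as to meet every clause of a formula. Duplicate or conflicting elements only make that easier, so they need not be excluded. The lower bound then consists of three short lemmas (Lemmas 3, 4, and 8). It never introduces fixed predicates, and it treats the ABox and TBox cases together. For the upper bound we give a condensed form of the original argument.

We also prove the companion theorem that the problem is $\mathrm{NP}^{\mathrm{NExp}}$-complete when the number of minimized and fixed names is bounded. The only results used without proof are the completeness of one known problem for $\mathrm{NExp}^{\mathrm{NP}}$, the same one from which Bonatti et al. start, and, in the bounded case, the $\mathrm{NExp}$-completeness of succinct satisfiability. Minimized and fixed roles are outside our scope.

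Section 2 fixes notation and Section 3 presents two basic reductions. Section 4 proves the complexity bounds, Section 5 discusses earlier work, and Section 6 concludes.

## 2. Description Logics and Circumscription

An *interpretation* $\mathcal I$ has a non-empty domain $\Delta^{\mathcal I}$. It interprets concept names as subsets of the domain, role names as binary relations, and individual names as elements. We disregard symbols that do not occur in the problem at hand.

*Concepts* are built from concept names with $\neg$, $\sqcap$, $\sqcup$, nominals $\{a\}$, and number restrictions $(\geqslant k\ r\ C)$. The nominal $\{a\}$ denotes $\{a^{\mathcal I}\}$, and $(\geqslant k\ r\ C)$ denotes the set of elements with at least $k$ $r$-successors in $C^{\mathcal I}$. Numbers are written in binary. We use the abbreviations $\exists r.C=(\geqslant 1\ r\ C)$, $\forall r.C=\neg\exists r.\neg C$, and $(\leqslant k\ r\ C)=\neg(\geqslant k{+}1\ r\ C)$, as well as $\to$ and $\leftrightarrow$.

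The logic $\mathcal{ALC}$ has the Boolean operators and $\exists r.C$ for role names $r$. The logic $\mathcal{ALCIO}$ adds nominals and inverse roles, and $\mathcal{ALCQO}$ adds nominals and number restrictions. We call $\mathcal I$ a *model* of $C$ if $C^{\mathcal I}\neq\emptyset$.

A *TBox* is a finite set of inclusions $C\sqsubseteq D$, and an *ABox* is a finite set of assertions $C(a)$ and $r(a,b)$. Their models are defined as usual. A TBox is *acyclic* if it consists of definitions $A\doteq C$ of distinct concept names, none of which depends on itself.

**Definition 1 (Circumscribed KB)** A *concept circumscription pattern* for a TBox $\mathcal T$ and an ABox $\mathcal A$ is a tuple $\mathsf{CP}=(\prec,M,F,V)$. The sets $M$, $F$, $V$ partition the predicates of $\mathcal T$ and $\mathcal A$ into *minimized*, *fixed*, and *varying* ones, all role names are in $V$, and $\prec$ is a strict partial order on $M$. We write $\mathcal J<_{\mathsf{CP}}\mathcal I$ if

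1. $\mathcal J$ and $\mathcal I$ have the same domain and agree on individual names and on $F$;
2. for each $A\in M$ with $A^{\mathcal J}\not\subseteq A^{\mathcal I}$, there is a $B\prec A$ with $B^{\mathcal J}\subsetneq B^{\mathcal I}$;
3. for some $A\in M$, we have $A^{\mathcal J}\subsetneq A^{\mathcal I}$ and $B^{\mathcal J}=B^{\mathcal I}$ for all $B\prec A$.

The *models* of the concept-circumscribed KB $\mathsf{Circ}_{\mathsf{CP}}(\mathcal T,\mathcal A)$ are the $<_{\mathsf{CP}}$-minimal models of $\mathcal T$ and $\mathcal A$. A concept is *satisfiable w.r.t.* this KB if it is non-empty in one of them. △

If $\prec$ is empty, Conditions 2 and 3 say that no minimized name gains an element and at least one loses an element.

We consider only satisfiability, since the complementary bounds for subsumption and instance checking follow. Indeed, $C\sqsubseteq D$ holds in all models iff $C\sqcap\neg D$ is unsatisfiable, and $C(a)$ does so iff $\{a\}\sqcap\neg C$ is unsatisfiable. Conversely, $C$ is unsatisfiable iff $C\sqsubseteq\neg C$ holds in all models, iff $\neg C(a)$ does so for a fresh $a$.

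## 3. Basic Reductions

The first reduction contains all the reasoning about minimal models that the lower bounds need. The second concerns classical $\mathcal{ALC}$ only.

### 3.1 From Pairs of Concepts to Circumscribed KBs

**Definition 2 (Admitting a concept)** Let $\Sigma$ be a set of concept names. An interpretation $\mathcal I$ *$\Sigma$-admits* a concept $Q$ if $Q$ has a model $\mathcal J$ with $\Delta^{\mathcal J}=\Delta^{\mathcal I}$ and $A^{\mathcal J}\subseteq A^{\mathcal I}$ for all $A\in\Sigma$. △

Let $P$ and $Q$ be $\mathcal{ALC}$-concepts and $\Sigma$ a set of concept names that occur in them. With fresh symbols $G$, $H$, $u$, and $a$, put

$$\mathcal A=\{\,((P\sqcap G)\sqcup\exists u.Q)(a)\,\},\qquad \mathcal T=\{\,G\doteq\neg\exists u.Q,\ \ H\doteq G\sqcap\neg P\,\}.$$

We form two circumscribed KBs:

- $\mathcal K_1$ has the ABox $\mathcal A$ and an empty TBox, and minimizes $\Sigma\cup\{G\}$;
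- $\mathcal K_2$ has the acyclic TBox $\mathcal T$ and an empty ABox, and minimizes $\Sigma\cup\{G,H\}$.

In both, $\prec$ is empty and all other predicates vary. The idea is that $G$ can be emptied as soon as $Q$ can be satisfied.

**Lemma 3** *Let $i\in\{1,2\}$.*

1. *If every model of $P$ $\Sigma$-admits $Q$, then $P\sqcap G$ is unsatisfiable w.r.t. $\mathcal K_i$.*
2. *If some finite model of $P$ does not $\Sigma$-admit $Q$, then $P\sqcap G$ is satisfiable w.r.t. $\mathcal K_i$.*

*For $\Sigma=\emptyset$, this remains true if $H$ and its definition are deleted from $\mathcal K_2$.*

**Proof.** For Point 1, suppose that $\mathcal I$ is a model of $\mathcal K_i$ and of $P\sqcap G$. Let $\mathcal J$ witness that $\mathcal I$ $\Sigma$-admits $Q$. As the fresh symbols do not occur in $Q$, we may set $u^{\mathcal J}=\Delta^{\mathcal I}\times\Delta^{\mathcal I}$, $G^{\mathcal J}=H^{\mathcal J}=\emptyset$, and $a^{\mathcal J}=a^{\mathcal I}$. Then $\exists u.Q$ holds everywhere in $\mathcal J$, so $\mathcal J$ satisfies $\mathcal A$ and $\mathcal T$. Since $G^{\mathcal I}\neq\emptyset$, it is strictly smaller than $\mathcal I$, a contradiction.

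For Point 2, let $\mathcal I$ be such a finite model and $d\in P^{\mathcal I}$. Set $a^{\mathcal I}=d$, $u^{\mathcal I}=\emptyset$, $G^{\mathcal I}=\Delta^{\mathcal I}$, and $H^{\mathcal I}=(\neg P)^{\mathcal I}$. Now $\mathcal I$ satisfies $\mathcal A$ and $\mathcal T$. By finiteness, $\mathcal K_i$ has a model $\mathcal J$ that is equal to or smaller than $\mathcal I$. We have $Q^{\mathcal J}=\emptyset$ because $\mathcal I$ does not $\Sigma$-admit $Q$. If $i=1$, the ABox gives $d\in(P\sqcap G)^{\mathcal J}$. If $i=2$, the first definition gives $d\in G^{\mathcal J}$. The second then gives $d\in P^{\mathcal J}$, since $d\notin H^{\mathcal I}\supseteq H^{\mathcal J}$.

Finally, let $\Sigma=\emptyset$ and delete $H$. The proof of Point 1 is unaffected. In Point 2, $G$ holds everywhere in every model of the TBox with domain $\Delta^{\mathcal I}$, so $\mathcal I$ itself is minimal. ❏

### 3.2 From Hypergraphs to Concepts

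A Boolean circuit $\varphi$ with $n+m$ inputs, $n,m\geq 1$, describes a *succinct hypergraph*. Its vertices are the strings $v\in\{0,1\}^m$, and for each $c\in\{0,1\}^n$ it has the edge $\{v\mid\varphi(c,v)=1\}$. A set of vertices *hits* $\varphi$ if it meets every edge.

We represent vertices by *label names* $L_j^0$ and $L_j^1$, for $1\le j\le m$. An element is *labelled* if it satisfies

$$\mathsf{Lab}=\bigsqcap_{j\le m}(L_j^1\leftrightarrow\neg L_j^0).$$

Its *label* is then the unique $v$ such that it satisfies $L_j^{v_j}$ for all $j$.

Further concept names $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ hold an input $(c,v)$ of $\varphi$. Take one more concept name for each gate. Let $W_\varphi$ be the Boolean concept which says that each gate has the value determined by its inputs and that the output is true. The concept $\mathsf{Hit}_\varphi$ is the conjunction of

$$\bigsqcap_{i\le n}\forall r_1.\cdots\forall r_{i-1}.\big(\exists r_i.\forall r_{i+1}.\cdots\forall r_n.X_i\ \sqcap\ \exists r_i.\forall r_{i+1}.\cdots\forall r_n.\neg X_i\big),\tag{1}$$

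$$\forall r_1.\cdots\forall r_n.\Big(\neg\mathsf{Lab}\sqcap W_\varphi\sqcap\exists s.\mathsf{Lab}\sqcap\bigsqcap_{j\le m}\big((Y_j\to\forall s.L_j^1)\sqcap(\neg Y_j\to\forall s.L_j^0)\big)\Big).\tag{2}$$

It can be computed from $\varphi$ in polynomial time. Line (1) provides an element for each edge. By Line (2), that element picks a vertex of its edge and points to an element with this label.

**Lemma 4** *Consider the condition*

$(\ast)$ *there are at least $2^n$ unlabelled elements, and the labels that occur hit $\varphi$.*

1. *Every model of $\mathsf{Hit}_\varphi$ satisfies $(\ast)$.*
2. *Every interpretation that satisfies $(\ast)$ can be turned into a model of $\mathsf{Hit}_\varphi$ without changing the domain or the label names.*

**Proof.** For Point 1, fix $c\in\{0,1\}^n$. Start at an instance of $\mathsf{Hit}_\varphi$ and follow $r_1,\dots,r_n$. In step $i$, move to a witness of the first existential restriction in (1) if $c_i=1$, and of the second otherwise. At the element reached, the $X_i$ spell $c$, so different strings lead to different elements. By (2), this element is unlabelled, the $Y_j$ spell some $v$ with $\varphi(c,v)=1$, and an $s$-successor has the label $v$.

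For Point 2, choose distinct unlabelled elements $d_c$ for $c\in\{0,1\}^n$. For each $c$, also choose an element $e_c$ whose label $v$ satisfies $\varphi(c,v)=1$. At $d_c$, let the $X_i$ spell $c$, let the $Y_j$ spell $v$, and give the gates their values on $(c,v)$. Make $e_c$ the only $s$-successor of $d_c$. Let $r_i$ consist of the pairs $(d_c,d_{c'})$ such that $c$ and $c'$ agree outside position $i$. An $r_i$-step can give bit $i$ either value, and later steps preserve it, so every $d_c$ satisfies (1). All these steps stay among the $d_c$, so (2) holds as well. ❏

## 4. The Complexity of Concept-Circumscribed KBs

We prove the upper bounds first and the lower bounds afterwards. In each part, the general case precedes the bounded one.

### 4.1 Upper Bounds

#### 4.1.1 The General Case

The following lemma and the two steps of its proof are due to Bonatti et al. (2009).

**Lemma 5** *In $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$, if $C_0$ is satisfiable w.r.t. a concept-circumscribed KB $\mathsf{Circ}_{\mathsf{CP}}(\mathcal T,\mathcal A)$, then it is non-empty in a model of this KB whose size is at most exponential in the size of the input.*

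**Proof.** Let $\Gamma$ consist of all subconcepts in $C_0$, $\mathcal T$, and $\mathcal A$, the nominal $\{a\}$ for each individual name $a$ in the input, and $\exists r.\{b\}$ for each $r(a,b)\in\mathcal A$. The *type* of an element is the set of concepts in $\Gamma$ that it satisfies. Whether an interpretation is a model of $\mathcal T$, $\mathcal A$, or $C_0$ depends only on the set of types it realizes. Let $h\geq1$ be the least upper bound on the numbers in the number restrictions of $\Gamma$.

Let $\mathcal I$ be a model of the circumscribed KB and of $C_0$. Form $\Delta\subseteq\Delta^{\mathcal I}$ by keeping $h$ elements of each type, or all of them if there are fewer. Then $\#\Delta\le h\cdot2^{\#\Gamma}$. Fix a type-preserving map $\pi:\Delta^{\mathcal I}\to\Delta$ that is the identity on $\Delta$. Each $a^{\mathcal I}$ is alone in its type, so it lies in $\Delta$ and is its own only preimage.

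*Shrinking.* Let $\mathcal J$ have domain $\Delta$ and inherit concept and individual names from $\mathcal I$. We define the roles so that $C^{\mathcal J}=C^{\mathcal I}\cap\Delta$ follows by induction on $C\in\Gamma$. Only restrictions need an argument.

- In $\mathcal{ALCIO}$, put $r^{\mathcal J}=\{(\pi d,\pi e)\mid(d,e)\in r^{\mathcal I}\}$. The same equation then holds for inverse roles. If $e$ witnesses $\exists r.C$ at $d\in\Delta$ in $\mathcal I$, then $\pi e$ does so in $\mathcal J$. Conversely, a witness at $d$ in $\mathcal J$ comes from a witness in $\mathcal I$ at an element of the same type as $d$.
- In $\mathcal{ALCQO}$, if $d\in\Delta$ has $k$ $r$-successors of type $t$ in $\mathcal I$ (where $k$ may be infinite), give it $\min(k,h)$ $r$-successors among the kept elements of type $t$. The number of its $r$-successors in any $C^{\mathcal I}$ with $C\in\Gamma$ is then unchanged, or is at least $h$ both before and after.

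Thus $\mathcal J$ realizes the same types as $\mathcal I$, and is a model of $\mathcal T$, $\mathcal A$, and $C_0$.

*Lifting.* Suppose that $\mathcal J'<_{\mathsf{CP}}\mathcal J$ is a model of $\mathcal T$ and $\mathcal A$. Define $\mathcal I'$ on $\Delta^{\mathcal I}$ by $a^{\mathcal I'}=a^{\mathcal I}$, $A^{\mathcal I'}=\pi^{-1}(A^{\mathcal J'})$, and

$$r^{\mathcal I'}=\begin{cases}\{(d,e)\mid(\pi d,\pi e)\in r^{\mathcal J'}\}&\text{in }\mathcal{ALCIO},\\ \{(d,e)\mid(\pi d,e)\in r^{\mathcal J'}\}&\text{in }\mathcal{ALCQO}.\end{cases}$$

The map $\pi$ sends the $r$-successors of $d$ in $\mathcal I'$ onto those of $\pi d$ in $\mathcal J'$. In the first case this also holds for inverse roles, and in the second case the correspondence is bijective. By induction, $C^{\mathcal I'}=\pi^{-1}(C^{\mathcal J'})$ for all $C\in\Gamma$. Hence $\mathcal I'$ realizes the same types as $\mathcal J'$ and is a model of $\mathcal T$ and $\mathcal A$.

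For $A\in M\cup F$ we also have $A^{\mathcal I}=\pi^{-1}(A^{\mathcal J})$. As $\pi$ is onto, $\pi^{-1}$ preserves inclusions and non-inclusions. Therefore $\mathcal I'<_{\mathsf{CP}}\mathcal I$, a contradiction. So $\mathcal J$ is minimal. ❏

**Theorem 6** *For $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$, satisfiability w.r.t. concept-circumscribed KBs is in $\mathrm{NExp}^{\mathrm{NP}}$.*

**Proof.** Guess an interpretation $\mathcal I$ within the bound of Lemma 5, and check that it is a model of $\mathcal T$, $\mathcal A$, and $C_0$. Ask the NP oracle whether $\mathcal T$ and $\mathcal A$ have a model $\mathcal J<_{\mathsf{CP}}\mathcal I$, and accept if they do not. ❏

#### 4.1.2 The Bounded Case

When few names are minimized or fixed, the relevant part of $\mathcal I$ has a short description.

**Theorem 7** *For $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$, satisfiability w.r.t. concept-circumscribed KBs is in $\mathrm{NP}^{\mathrm{NExp}}$ if $\#(M\cup F)$ is bounded by a constant.*

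**Proof.** The *skeleton* of $\mathcal I$ is its restriction to $M\cup F$ and the individual names. Whether $\mathcal J<_{\mathsf{CP}}\mathcal I$ depends on $\mathcal I$ only through its skeleton. Number the elements so that those satisfying the same names from $M\cup F$ are consecutive. A skeleton is then given by constantly many block lengths and by one number for each individual name. Within the bound of Lemma 5, this takes polynomially many bits.

Guess such a description and ask two questions. Is it the skeleton of a model of $\mathcal T$, $\mathcal A$, and $C_0$? Is there a model of $\mathcal T$ and $\mathcal A$ that is $<_{\mathsf{CP}}$-smaller than it? Both questions are in $\mathrm{NExp}$, since the model can be guessed. Accept if the answers are yes and no, respectively. ❏

### 4.2 Lower Bounds

Both lower bounds apply Lemma 3 to $P=\mathsf{Hit}_\varphi$ and $Q=\mathsf{Hit}_\psi$, for two hypergraphs obtained from propositional formulas. A *succinct CNF* is given by a circuit that takes the binary codes of a clause and a literal, and tells whether the clause contains the literal. We freely pad CNFs with unused variables and tautological clauses.

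#### 4.2.1 The General Case

Let $\Phi$ be a succinct CNF with clauses indexed by $c\in\{0,1\}^n$ and variables $x_z,y_z$ for $z\in\{0,1\}^n$. Two functions $f,g:\{0,1\}^n\to\{0,1\}$ define the assignment $x_z=f(z)$, $y_z=g(z)$. Call $\Phi$ a *yes-instance* if there is an $f$ such that no $g$ makes $(f,g)$ satisfy $\Phi$.

Recognizing yes-instances is $\mathrm{NExp}^{\mathrm{NP}}$-hard, because it includes succinct co-CERT3COL, which is complete for this class (Eiter, Gottlob, & Mannila, 1997). In that problem, circuits describe a graph and attach to each edge a disjunction of two literals over the $x$-variables. The question is whether, under some assignment, the edges with a true disjunction form a graph that is not 3-colorable. To obtain $\Phi$, write $y_{p,1}\vee y_{p,2}\vee y_{p,3}$ for each node $p$, and $\neg\ell\vee\neg y_{p,i}\vee\neg y_{q,i}$ for each edge $pq$, each of its two literals $\ell$, and each color $i$. A circuit for these clauses is computable from the given circuits in polynomial time.

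Given $\Phi$, define two hypergraphs on the vertices $(z,\alpha,\beta)\in\{0,1\}^{n+2}$, where $\alpha$ and $\beta$ are single bits:

- edge $c$ of $\varphi$ consists of the vertices with $z=c$;
- edge $c$ of $\psi$ consists of the vertices such that $x_z=\alpha$ or $y_z=\beta$ makes a literal of clause $c$ true.

The set $S_{f,g}=\{(z,f(z),g(z))\mid z\in\{0,1\}^n\}$ always hits $\varphi$, and it hits $\psi$ iff $(f,g)$ satisfies $\Phi$. Let $\Sigma=\{L_j^0,L_j^1\mid j\le n+1\}$. Thus only the last bit of a label can be flipped during minimization.

**Lemma 8** *If $\Phi$ is a yes-instance, then some finite model of $\mathsf{Hit}_\varphi$ does not $\Sigma$-admit $\mathsf{Hit}_\psi$. Otherwise, every model of $\mathsf{Hit}_\varphi$ $\Sigma$-admits $\mathsf{Hit}_\psi$.*

**Proof.** Let $f$ witness that $\Phi$ is a yes-instance. Take one element $e_z$ with label $(z,f(z),0)$ for each $z$, and $2^n$ further elements that satisfy no label name. Lemma 4(2) turns this into a finite model $\mathcal I$ of $\mathsf{Hit}_\varphi$. Let $\mathcal J$ have the same domain, with $A^{\mathcal J}\subseteq A^{\mathcal I}$ for all $A\in\Sigma$. An element with label $v$ in $\mathcal J$ satisfies $L_j^{v_j}$ in $\mathcal I$ for all $j\le n+1$. It is therefore some $e_z$, and $v$ begins with $(z,f(z))$. Since each $e_z$ has at most one label, the labels in $\mathcal J$ form a subset of some $S_{f,g}$. By the choice of $f$, they do not hit $\psi$. By Lemma 4(1), $\mathcal J$ is not a model of $\mathsf{Hit}_\psi$.

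Now suppose that $\Phi$ is not a yes-instance, and let $\mathcal I$ be any model of $\mathsf{Hit}_\varphi$. By Lemma 4(1), it has at least $2^n$ unlabelled elements, and for each $z$ we can pick an element $e_z$ whose label begins with $z$. Let $f(z)$ be the next bit of that label, and choose $g$ such that $(f,g)$ satisfies $\Phi$. Reset the last bit of the label of each $e_z$ to $g(z)$. The labels now include $S_{f,g}$, so Lemma 4(2) yields a model of $\mathsf{Hit}_\psi$. Neither the domain nor any name in $\Sigma$ has changed. ❏

By Lemmas 3 and 8, $\Phi$ is a yes-instance iff $\mathsf{Hit}_\varphi\sqcap G$ is satisfiable w.r.t. $\mathcal K_i$, for either $i$. All constructions take polynomial time. This gives the following result and, with Theorem 6, completes the proof of the main theorem.

**Theorem 9** *Satisfiability w.r.t. concept-circumscribed $\mathcal{ALC}$ KBs with $\prec$ and $F$ empty is $\mathrm{NExp}^{\mathrm{NP}}$-hard. This holds for KBs with an empty TBox, and also for KBs with an empty ABox and an acyclic TBox.*

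#### 4.2.2 The Bounded Case

We now take $\Sigma=\emptyset$, so that admitting a concept depends only on the size of the domain. Let $\tau(\varphi)$ be the least size of a set that hits $\varphi$. We use the fact that satisfiability of succinct CNFs is $\mathrm{NExp}$-complete (Papadimitriou & Yannakakis, 1986; Papadimitriou, 1994, Chapter 20).

**Lemma 10** *It is $\mathrm{NP}^{\mathrm{NExp}}$-hard to decide whether $\tau(\varphi)<\tau(\psi)$, for succinct hypergraphs $\varphi$ and $\psi$ with the same $n$ and $m$ and without empty edges.*

**Proof.** Let $\mathcal M$ be a nondeterministic oracle machine clocked to run in polynomial time $p$, let $K\in\mathrm{NExp}$, and let $w$ be an input. All queries lie in the set $Z$ of binary strings of length at most $p(|w|)$. For $0\le k\le\#Z$, consider the statements

- $\mathrm{acc}_k$: there is an $S\subseteq K\cap Z$ with $\#S\ge k$ such that $\mathcal M^S$ accepts $w$;
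- $\mathrm{rej}_k$: there is an $S\subseteq K\cap Z$ with $\#S\ge k$ such that $\mathcal M^S$ does not accept $w$.

Put $k^*=\#(K\cap Z)$. Both statements stay true when $k$ decreases, and both are false for $k>k^*$. For $k=k^*$ the only candidate is $S=K\cap Z$, so exactly one of them is true. Hence $\mathcal M^K$ accepts $w$ iff fewer of the $\mathrm{acc}_k$ than of the $\mathrm{rej}_k$ are false.

As properties of $(w,k)$, both statements are in $\mathrm{NExp}$: guess $S$, verify nondeterministically that each member is in $K$, and inspect all runs of $\mathcal M^S$ on $w$. So we can compute from $(w,k)$, in polynomial time, a succinct CNF $\Phi_k$ that is satisfiable iff $\mathrm{acc}_k$ holds, and likewise a CNF $\Psi_k$ for $\mathrm{rej}_k$. Pad all of them to $N$ variables and $N$ clauses, where $N=2^{q(|w|)}$ for a suitable polynomial $q$.

The hypergraph $\varphi$ is a disjoint union of parts, one for each $k$. The vertices of part $k$ are the $2N$ literals over the variables of $\Phi_k$ and an extra vertex $*_k$. Its edges are the pairs $\{x,\neg x\}$ and the clauses of $\Phi_k$, with $*_k$ added to each clause. The pairs alone need $N$ vertices. A hitting set of size $N$ is precisely a satisfying assignment, and any assignment together with $*_k$ is a hitting set of size $N+1$. Therefore

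$$\tau(\varphi)=(\#Z+1)\,N+\#\{k\mid \mathrm{acc}_k\text{ is false}\}.$$

Define $\psi$ from the $\Psi_k$ in the same way. Then $\mathcal M^K$ accepts $w$ iff $\tau(\varphi)<\tau(\psi)$.

Both hypergraphs have $(\#Z+1)\cdot2N$ edges, which is a power of two. Vertices have codes of a common polynomial length, and strings that code no vertex are put in no edge. Given $w$, membership of a vertex in an edge is decidable in polynomial time, by computing and evaluating the circuit of $\Phi_k$ or $\Psi_k$. Thus circuits for $\varphi$ and $\psi$ can be computed from $w$ in polynomial time. ❏

By Lemma 4, $\mathsf{Hit}_\varphi$ has a model with domain $\Delta$ iff $\#\Delta\ge2^n+\tau(\varphi)$, and likewise for $\psi$. If $\tau(\varphi)<\tau(\psi)$, a smallest model of $\mathsf{Hit}_\varphi$ is finite and does not $\emptyset$-admit $\mathsf{Hit}_\psi$. Otherwise, every model of $\mathsf{Hit}_\varphi$ does. Lemma 3, with $H$ deleted, now gives the lower bound that matches Theorem 7.

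**Theorem 11** *Satisfiability w.r.t. concept-circumscribed $\mathcal{ALC}$ KBs is $\mathrm{NP}^{\mathrm{NExp}}$-hard when one concept name is minimized and all other predicates vary. This holds for KBs with an empty TBox, and also for KBs with an empty ABox and an acyclic TBox.*

## 5. Related Work

Theorems 6 and 9 are Theorem 10, Theorem 15, and Corollary 16 of Bonatti et al. (2009). Later work has imported their lower bound, for example for a DL of typicality (Fernández Gil, 2014), for $\mathcal{EL}$ (Lutz, Manière, & Nolte, 2023), and for two-variable logic (Lutz & Manière, 2024). The last two papers also use the shrinking and lifting argument of Lemma 5. Di Stefano, Manière, Ortiz, and Šimkus (2025) obtain $\mathrm{NExp}^{\mathrm{NP}}$-completeness in a different setting, in which all predicates are minimized, including roles.

Theorems 7 and 11 correspond to Theorems 13 and 18 of Bonatti et al. Guessing cardinalities is their idea; our version avoids their appeal to two-variable logic with counting. Their lower bound encodes an oracle Turing machine in three circumscribed TBoxes, and they leave the case of an empty TBox as a conjecture. As printed, that reduction appears to need a repair. In the third TBox of their Lemma 17, every inclusion has the varying name $\mathsf{NExp}$ as its left-hand side, so the minimized name $\mathsf{Rej}$ is empty in all minimal models. Theorem 11 establishes their claim independently.

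Several of our ingredients are known:

- Line (1) is a variant of the binary tree formulas of Ladner (1977). Evaluating circuits at the leaves and copying addresses along a role follows Bonatti et al.
- Protecting a bit by minimizing it together with its complement goes back to de Kleer and Konolige (1989).
- A minimized flag that can be dropped exactly when a counterexample exists is the device behind the propositional lower bound of Eiter and Gottlob (1993).
- Definition 2 is close to model-theoretic conservativity, whose connection with circumscription was studied by Konev, Lutz, Walther, and Wolter (2013).
- Rudolph and Schweizer (2017) showed that prescribing the domain size in binary causes $\mathrm{NExp}$-hardness even in weak DLs.
- Lemma 10 combines the census technique of Hemachandra (1989) with a succinct form of the comparison problems of Spakowski and Vogel (2000) and Lukasiewicz and Malizia (2017). Malizia (2024) gives related normal forms for $\mathrm{NP}^{\mathrm{NExp}}$.

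What we add is the passage through hitting sets and Lemma 3, which removes the need to enforce a unique structure and serves both lower bounds.

## 6. Conclusions and Perspectives

Both lower bounds for concept circumscription come from one question: does some model of a concept $P$ fail to admit a concept $Q$? The question is $\mathrm{NExp}^{\mathrm{NP}}$-hard when the model passes on its labels, and still $\mathrm{NP}^{\mathrm{NExp}}$-hard when it passes on only its size. Since it does not mention circumscription, it may also be a convenient starting point for lower bounds in other formalisms that compare models over a common domain.
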